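\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{$G$-Equivalence Theorem~\ref{theorem:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb H}
\newcommand\R{\mathbb R}
\newcommand\DD{\mathbb D}
\newcommand\OO{\mathcal O}
\DeclareMathOperator\inte{int}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\Fut{Fut}

\title{CaTherine wheels from small tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A CaTherine wheel is a sphere-filling curve that takes intervals to disks and their endpoints to boundary points. Calegari and Loukidou proved that, for a closed hyperbolic 3-manifold, equivariant CaTherine wheels correspond bijectively to pseudo-Anosov flows without perfect fits, to minimal zippers, and to components of the space of uniform quasimorphisms. We give a short proof of this theorem. It rests on two observations: a zipper cuts the sphere into arbitrarily small tiles, and a flow line crosses a sequence of nested regions at a definite rate. The proof does not use universal circles, Kim's fixed point dichotomy, Fenley's convergence group theorem, or the theorem of Calegari and Zung.
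\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Following Calegari and Loukidou \cite{CL}, call a continuous surjection $f:S^1\to S^2$ a {\em CaTherine wheel}, or just a {\em wheel}, if it carries each closed interval onto a closed topological disk and the two ends of the interval into the boundary of that disk. The model is the Cannon--Thurston map of a fibered hyperbolic 3-manifold \cite{CT}.

\subsection*{Four structures}

Fix a closed oriented hyperbolic 3-manifold $M=\HH^3/G$, and let $G$ act on $S^2=\partial\HH^3$.

A {\em $G$-wheel} is a wheel together with an orientation-preserving action of $G$ on $S^1$ that makes it equivariant. Two $G$-wheels are {\em conjugate} if they differ by an equivariant orientation-preserving homeomorphism of $S^1$.

A {\em $G$-zipper} is an ordered pair $Z=(Z^+,Z^-)$ of disjoint subsets of $S^2$, each nonempty, path-connected and $G$-invariant. It is {\em minimal} if it contains no other $G$-zipper.

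A pseudo-Anosov flow on $M$ lifts to a flow whose orbit space is a plane with two singular foliations. A {\em perfect fit} is a properly embedded foliated rectangle with one corner deleted. Since the action of $G$ is fixed, our orbit equivalences are homotopic to the identity. They also preserve the direction of the flow.

Let $Q(G)$ be the space of homogeneous quasimorphisms, that is, functions $\phi:G\to\R$ with $\phi(g^n)=n\phi(g)$ and with finite defect $D(\phi)=\sup|\phi(gh)-\phi(g)-\phi(h)|$; see \cite{scl}. Its topology comes from the norm $\|\phi\|=D(\phi)+\max_{s\in S}|\phi(s)|$, where $S$ is a finite generating set. A nonzero $\phi$ is {\em uniform} if the coarse level set $L_C=\{g:|\phi(g)|\le C\}$ is coarsely connected for large $C$. The choice of large $C$ is immaterial: multiplying by powers of an element $a$ with $\phi(a)\neq0$ shows that these sets are a finite Hausdorff distance apart.

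Our purpose is to give a simpler proof of the following theorem \cite[Theorem~6.32]{CL}.

\begin{maintheorem}[Calegari--Loukidou]
The following sets are in canonical bijection:
\begin{enumerate}
\item orbit equivalence classes of pseudo-Anosov flows on $M$ with no perfect fits;
\item conjugacy classes of $G$-wheels;
\item minimal $G$-zippers;
\item connected components of the set of uniform quasimorphisms in $Q(G)$.
\end{enumerate}
Each component in (4) is an open convex cone.
\end{maintheorem}

\subsection*{The two simplifications}

The known proof has two difficult steps.

The first leads from a zipper to a wheel. In \cite{CL} it uses a general theory of laminar relations, ends and ideal gaps, the universal circle of \cite{Zippers}, and two blow-up arguments for porous sets. It also uses Kim's theorems on fixed points \cite{Kim}, which depend on the surface subgroups of Kahn and Markovic. We replace all of this with Proposition~\ref{proposition:small}. Suppose two points are joined both by an arc through $Z^+$ and by an arc through $Z^-$. A large element of $G$ contracts everything outside one small disk, so it contracts one of the two arcs unless that disk is near an endpoint. This produces a fine mesh of zipper arcs. The tiles of the mesh are circularly ordered, and the wheel visits them in order.

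The second step leads from a flow to the sphere at infinity. Here \cite{CL} quotes Fenley's convergence group theorem \cite{Fenley}. It also quotes a theorem of Calegari and Zung \cite{CZ}, which offers a second route and is needed for (4). We show directly that flow lines are quasigeodesics, by assigning a {\em future} to each transverse polygon and checking that futures nest with room to spare. We never compactify the orbit space. The statements about quasimorphisms then take about a page.

\subsection*{Earlier work and prerequisites}

Several ingredients are not new. From \cite{CL} we take the splitting of $\partial f(I)$ into a positive and a negative arc, the use of Jordan curves made from one arc in each half of a zipper, and the realization of the flow inside the geodesic flow over a plane of linked pairs. The first half of Lemma~\ref{lemma:bridges} reworks the construction of bridges in \cite{Zippers}. Calegari and Gwynne \cite{CG} build wheels from a different smallness condition, short hair, which for $G$-zippers was previously obtained only after the wheel. Lemma~\ref{lemma:rainbow} is a form of the escape property in \cite{Fenley}, and Theorem~\ref{theorem:quasigeodesic} is Fenley's result with a new proof. Measuring progress by nested separating sets is a familiar device, as in \cite{CT}. Sources for the quasimorphism arguments are given in \S\ref{section:quasimorphisms}.

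No result of \cite{CL,Zippers,CG,CZ,Fenley,Kim} is assumed. Besides elementary hyperbolic geometry and the Schoenflies theorem, we use the basic facts about pseudo-Anosov flows listed in \S\ref{subsection:flow_definitions} and the following general theorems.
\begin{itemize}
\item[(A)] If a nondegenerate locally connected continuum in $S^2$ has no cut point, each complementary component is bounded by a Jordan curve \cite[\S61]{Kuratowski}.
\item[(B)] The quotient of the plane by an upper semi-continuous decomposition into non-separating continua is a plane \cite{Moore}.
\item[(C)] A homotopy equivalence from a closed irreducible 3-manifold to $M$ is homotopic to a homeomorphism \cite{GMT}.
\item[(D)] An expansive flow without fixed points on a closed 3-manifold is a topological pseudo-Anosov flow \cite{IM,Paternain}; see also \cite{BM}.
\end{itemize}

\part{Point set topology}

\section{CaTherine wheels}

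This section associates a pair of trees and a plane to an arbitrary wheel $f$. No group is involved.

\subsection{Definitions}

Orient $S^1$ and $S^2$. Write $[p,q]$ for the interval running positively from $p$ to $q$, and $I^c$ for the closure of $S^1-I$. A point $p\in S^1$ is {\em simple} if it is the only preimage of $f(p)$. We identify simple points with their images.

\begin{lemma}[Simple points]\label{lemma:simple}
The disks $f(I)$ and $f(I^c)$ are the two sides of one Jordan curve. Simple points are dense in $S^1$.
\end{lemma}
\begin{proof}
Every $s\in I^c$ is an endpoint of a closed interval containing $I$, so $f(s)\notin\inte f(I)$. The first claim follows by surjectivity.

Starting from any interval, choose nested closed intervals $I_n$ shrinking to a point $p$, with $f(I_{n+1})\subset\inte f(I_n)$. By the first claim every preimage of $f(p)$ lies in every $I_n$.
\end{proof}

\begin{definition}[Sides]
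Distinct simple points $p,q$ cut $\partial f[p,q]$ into two open arcs. Let $A^+(p,q)$ be the one that has $f[p,q]$ on its left when directed from $p$ to $q$, and let $A^-(p,q)$ be the other. Put $A^\pm(p,p)=\emptyset$ and $Z^\pm(f)=\bigcup_{p,q}A^\pm(p,q)$.
\end{definition}

By Lemma~\ref{lemma:simple} we have $A^\pm(p,q)=A^\pm(q,p)$. Moreover $z\in A^+(p,q)\cup A^-(p,q)$ exactly when $z$ has preimages in both components of $S^1-\{p,q\}$.

\subsection{Tripods}

A {\em marked theta graph} in $S^2$ consists of three arcs that share their endpoints and are otherwise disjoint, with one interior point marked on each. By the Schoenflies theorem, an orientation-preserving homeomorphism takes it to three equally spaced meridians marked at the equator. The marks cut the graph into two tripods.

\begin{lemma}[Tripods]\label{lemma:tripods}
For distinct simple points $p,q,r$, the closures of $A^+(p,q)$, $A^+(q,r)$ and $A^+(r,p)$ form a tripod with ends $p,q,r$. The same holds for $A^-$, and the two tripods meet only at their ends.
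\end{lemma}
\begin{proof}
We may assume $q\in[p,r]$. The disk $D=f[p,r]$ is the union of the disks $D_1=f[p,q]$ and $D_2=f[q,r]$, whose interiors are disjoint. As $q$ is simple, it lies in $\inte D$. As $p\notin D_2$, the circles $\partial D_1$ and $\partial D$ agree near $p$. So the component of $\partial D_1\cap\inte D$ through $q$ is a crosscut $\gamma$ of $D$ with distinct ends. It misses the interiors of $D_1$ and $D_2$. Since these disks cover $D$, they are the two pieces into which $\gamma$ cuts $D$.

Thus $\gamma\cup\partial D$ is a theta graph with faces $f[p,q]$, $f[q,r]$, $f[r,p]$. Each of $p,q,r$ lies in exactly two faces, so they mark the three edges. The lemma can now be read off from the picture with three meridians.
\end{proof}

In particular, for all simple $p,q,r$,
\begin{equation}\label{equation:triangle}
A^\pm(p,q)\subset A^\pm(p,r)\cup A^\pm(r,q).
\end{equation}

\begin{proposition}[Zippers from wheels]\label{proposition:zipper}
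The sets $Z^\pm(f)$ are disjoint and path-connected, and their union is the set of points with more than one preimage. They are unchanged if $p,q$ are restricted to any set of simple points that is dense in $S^1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:tripods}, $A^-(r,s)$ misses $A^+(p,r)$ and $A^+(r,q)$. By \eqref{equation:triangle} it therefore misses $A^+(p,q)$. Path-connectedness holds because $A^\pm(p,q)$ meets $A^\pm(q,r)$ for distinct $p,q,r$. Any two points of $S^1$ are separated by simple points, which identifies the union.

Finally, let $z\in A^\pm(p,q)$. If $p',q'$ are simple points close to $p,q$, then $z$ lies on neither $A^\pm(p,p')$ nor $A^\pm(q,q')$, by continuity of $f$. So $z\in A^\pm(p',q')$ by \eqref{equation:triangle}.
\end{proof}

\subsection{Linked pairs}

Let $\partial^2$ be the space of ordered pairs of distinct points of $S^2$. Define
$$P(f)=\{(x,y)\in Z^-(f)\times Z^+(f): f^{-1}(x)\text{ and }f^{-1}(y)\text{ link in }S^1\}.$$

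\begin{proposition}[Plane]\label{proposition:plane}
The set $P(f)$ is closed in $\partial^2$, is homeomorphic to a plane, and projects onto both $Z^-(f)$ and $Z^+(f)$.
\end{proposition}
\begin{proof}
Let $\DD$ be the open unit disk, and let $C(z)\subset\overline\DD$ be the Euclidean convex hull of $f^{-1}(z)$. The set $\{(z,w):w\in C(z)\}$ is compact. Two different hulls meet exactly when the preimages link. We make three claims about the hulls of points of $Z^+=Z^+(f)$.

{\em They are disjoint.} Suppose the preimages of distinct $z,z'\in Z^+$ link. Choose simple points in the four gaps between two linked pairs. We can label them $p_1,p_2,q_1,q_2$ so that $z$ lies on every $A^+(p_i,q_j)$, while $z'$ lies on $A^+(p_1,p_2)$ and $A^+(q_1,q_2)$. Along these last two arcs, $z'$ is joined to some $p_i$ and to some $q_j$ without meeting $z$. Together with $A^+(p_i,q_j)$ this yields a Jordan curve missing $Z^-$. That is impossible, because $Z^-$ is connected and dense (it meets every $f(I)$).

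{\em If $z_n\in Z^+$, $w_n\in C(z_n)$ and $(z_n,w_n)\to(z,w)$ with $w\in\DD$, then $z\in Z^+$.} Indeed, the diameters of the sets $f^{-1}(z_n)$ are bounded below, so the $z_n$ lie on finitely many arcs $A^+(p,q)$. The point $z$ lies in the closure of one of these arcs, and it is not simple.

{\em They cover $\DD$.} Let $p,q$ be distinct simple points. Consider the pairs $(z,w)$ with $z$ in the closure of $A^+(p,q)$ and $w$ in the intersection of $C(z)$ with the chord $pq$. This compact set maps onto an arc with convex fibers, so it is connected. Its projection to the chord contains $p$ and $q$, so it is the whole chord. Such chords are dense, and the second claim finishes the argument.

The same claims hold for $Z^-$. We obtain continuous surjections $F^\pm:\DD\to Z^\pm$ defined by $w\in C(F^\pm(w))$. If $w\to s\in S^1$, then both $F^\pm(w)$ tend to $f(s)$. So $(F^-,F^+):\DD\to\partial^2$ is proper. Its image is $P(f)$ and its fibers are compact and convex. Now apply (B).
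\end{proof}

\part{Dynamics and coarse geometry}

\section{Zippers}

If $f$ is a $G$-wheel, then $Z(f)$ is a $G$-zipper by Proposition~\ref{proposition:zipper}. This section inverts that construction.

Use the ball model of $\HH^3$, with center $o$, and fix the generating set
$$S=\{g\in G:d(o,go)\le 2\diam M+1\}.$$
Every nontrivial element of $G$ is loxodromic, every orbit in $S^2$ is dense, and the pairs of fixed points of nontrivial elements are dense in $\partial^2$.

\subsection{Definitions}

Let $Z$ be a $G$-zipper. Since $Z^-$ is dense and connected, it meets every Jordan curve. So two points $a,b$ are joined by at most one arc in $S^2-Z^-$. We denote this arc by $[a,b]^+$; every path from $a$ to $b$ in $S^2-Z^-$ contains it. Define $[a,b]^-$ symmetrically.

Call $Z$ {\em trimmed} if every point of $Z^\pm$ is interior to an arc in $Z^\pm$. Every $G$-zipper contains a trimmed one, namely the set of such interior points.

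A point $a$ is {\em accessible} from $Z^\pm$ if $Z^\pm\cup\{a\}$ is path-connected. A {\em bridge point} is a point outside $Z^+\cup Z^-$ that is accessible from both. Let $B$ be the set of bridge points.

\begin{lemma}[Bridge points exist]\label{lemma:bridges}
If $Z$ is trimmed, then $B$ is nonempty, and hence dense.
\end{lemma}
\begin{proof}
Let $g\ne1$, and suppose that for some $z\in Z^\pm$ the arc $[z,gz]^\pm$ misses one fixed point of $g$. Then the other fixed point is accessible from $Z^\pm$, because successive translates of the arc converge to it.

We first find a point accessible from both halves. Suppose there is none. By the last paragraph, at least one fixed point of $g$ is accessible from $Z^-$, and both are accessible from $Z^+$ if neither lies in $Z^+$. So every $g\neq1$ has a fixed point $z_g\in Z^+$, and by symmetry its other fixed point lies in $Z^-$. That point is not accessible from $Z^+$, so
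$$z_g\in[z,gz]^+\quad\text{for all }z\in Z^+.$$
Choose $g,h$ with $a=z_g\neq b=z_h$. For any choice of signs, the four points $h^{\pm1}a,\ b,\ a,\ g^{\pm1}b$ lie in this order on an arc. The point $c=z_{gh}$ lies on $[b,gb]^+$ and on $[h^{-1}a,a]^+$, hence on $[a,b]^+$. Then $hc=g^{-1}c$ lies on the disjoint arcs $[ha,b]^+$ and $[a,g^{-1}b]^+$, a contradiction.

So some point is accessible from both halves. Join it to a different point of its orbit by one arc through $Z^+$ and one through $Z^-$. This gives a Jordan curve $J$ for which both sets $J\cap Z^\pm$ are path-connected. By uniqueness of arcs, an arc in $Z^\pm$ meets each translate of $J$ in a connected set.

Choose $g$ whose fixed points are separated by $J$. Each fixed point is enclosed by arbitrarily small curves $g^nJ$, so it is not interior to an arc in $Z^\pm$. As $Z$ is trimmed, both fixed points lie outside $Z^+\cup Z^-$. By the first paragraph, both are bridge points.
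\end{proof}

\subsection{Tiles}

Let $Z$ be trimmed. For distinct $p,q\in B$, the arcs $[p,q]^\pm$ have interiors in $Z^\pm$ and form a Jordan curve. Define the {\em tile} $T(p,q)$ to be the closed disk that it bounds on the left of $[p,q]^+$, directed from $p$ to $q$. The other disk is $T(q,p)$.

Three bridge points span a tripod through $Z^+$ and a tripod through $Z^-$, and together these form a marked theta graph. Call $(p,q,r)$ {\em positive} if its faces are $T(p,q)$, $T(q,r)$, $T(r,p)$. The picture with three meridians shows that exactly one of $(p,q,r)$ and $(r,q,p)$ is positive. It also shows that $(p,q,r)$ is positive exactly when $q\in\inte T(p,r)$, and that in this case
$$T(p,r)=T(p,q)\cup T(q,r).$$
If $(p,q,r)$ and $(p,r,s)$ are positive, then $q\in T(p,r)\subset T(p,s)$. So we have a $G$-invariant circular order on $B$.

The {\em tiles of} a finite set $F=\{p_1,\dots,p_n\}\subset B$, listed in circular order, are the disks $T(p_i,p_{i+1})$. They cover $S^2$. For distinct $p,q\in F$, each of them lies in $T(p,q)$ or in $T(q,p)$, so its interior misses $[p,q]^\pm$.

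\begin{proposition}[Small tiles]\label{proposition:small}
For every $\epsilon>0$ there is a finite set $F\subset B$ whose tiles have diameter at most $\epsilon$.
\end{proposition}
\begin{proof}
Call the arcs $[p,q]^\pm$ with $p,q\in B$ {\em zipper arcs}. We show that every loop $\gamma$ in $S^2$ is a uniform limit of finite concatenations of zipper arcs.

Choose a three-point set $E_0\subset B$ and put $E=SE_0$. Choose $r>0$ so that distinct points of $E$ are more than $2r$ apart. For distinct $p,q\in E$ the arcs $[p,q]^\pm$ meet only at $p$ and $q$. So if $\eta$ is small, any $\eta$-disk that meets both of them has its center within $r$ of $p$ or $q$.

All but finitely many $g\in G$ map the complement of some $\eta$-disk, with center $c_g$ say, into the Euclidean $\eta$-ball about $go$. For such $g$, call $x\in gE$ {\em bad for $g$} if $g^{-1}x$ is within $r$ of $c_g$. At most one point of $gE$ is bad. Any two of the others are joined by a zipper arc lying within $\eta$ of $go$.

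Push $\gamma$ radially a very short way into the ball, and sample it at hyperbolic steps of length at most $1$. Nearest orbit points give a cyclic sequence $g_i$ with $g_{i+1}\in g_iS$. It avoids the exceptional elements, and the points $g_io$ follow $\gamma$ to within $\eta$. The set $g_iE\cap g_{i+1}E$ contains the three points $g_{i+1}E_0$. So it contains a point $x_i$ that is bad for neither $g_i$ nor $g_{i+1}$. Join $x_{i-1}$ to $x_i$ by a zipper arc within $\eta$ of $g_io$. This is the required approximation.

Now cover $S^2$ by finitely many disks of radius $\epsilon/6$. Surround each by an essential loop of zipper arcs in the concentric annulus with radii $\epsilon/6$ and $\epsilon/2$. Let $F$ consist of the ends of all these arcs. The interior of a tile of $F$ is connected and misses the loops, so it lies in a disk of radius $\epsilon/2$.
\end{proof}

\subsection{Wheels from zippers}

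\begin{theorem}[Wheels and zippers]\label{theorem:zippers}
Every $G$-zipper contains $Z(f)$ for some $G$-wheel $f$. The map $f\mapsto Z(f)$ is a bijection from conjugacy classes of $G$-wheels to minimal $G$-zippers.
\end{theorem}
\begin{proof}
{\em Construction.} Let $Z$ be trimmed. A single orbit in $B$ meets the interior of every tile, hence every open interval of the circular order. So $B$ embeds in $S^1$ as a dense subset, preserving the order, and the action of $G$ extends to $S^1$. By Proposition~\ref{proposition:small}, the inclusion $B\to S^2$ is uniformly continuous in the metric of $S^1$. It extends to an equivariant surjection $f=f_Z:S^1\to S^2$. Since $B$ is dense in $S^2$, we have $f[p,q]=T(p,q)$ for $p,q\in B$.

For a closed interval $I$, let $U(I)$ be the union of the open disks $\inte T(p,q)$ with $[p,q]\subset\inte I$. This is a connected open set with closure $f(I)$, and it is disjoint from $U(I^c)$. Hence the locally connected continuum $f(I)$ has no cut point. Its complement lies between $U(I^c)$ and the closure of $U(I^c)$, so it is nonempty and connected. By (A), $f(I)$ is a disk. The set $f(\partial I)$ lies in the closure of $U(I^c)$, so it lies in $\partial f(I)$. Thus $f$ is a $G$-wheel.

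A point $p\in B$ lies in $T(q,r)$ only when $p\in[q,r]$, so it is simple. For $p,q\in B$, the arc $A^\pm(p,q)$ is the interior of $[p,q]^\pm$. So $Z(f_Z)\subset Z$ by Proposition~\ref{proposition:zipper}. This proves the first assertion, and shows that every minimal $G$-zipper has the form $Z(f)$.

{\em Uniqueness.} Let $f$ be any $G$-wheel and let $Z=Z(f)$, which is trimmed. The simple points of $f$ form an invariant set of bridge points, and for them $T(p,q)=f[p,q]$. They are therefore dense in the domains of both $f$ and $f_Z$, with the same circular order. The identity on this set extends to a conjugacy between $f$ and $f_Z$.

{\em Minimality.} Let $Y\subset Z^+(f)$ be nonempty, invariant and path-connected, and let $z\in A^+(p,q)$. Choose an interval $[p',p'']$ with simple ends and with $p$ in its interior, so short that its image misses $z$. Being dense and connected, $Y$ meets $\partial f[p',p'']$, necessarily in $A^+(p',p'')$. The positive tripod of $p',p,p''$ then joins $p$ to $Y$ and avoids $z$. Do the same at $q$. We obtain a path from $p$ to $q$ in $S^2-Z^-$. It must contain $z$, so $z\in Y$. The argument for $Z^-(f)$ is the same.
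\end{proof}

\begin{lemma}[Compatible zippers agree]\label{lemma:compatible}
If $Y,Z$ are minimal $G$-zippers and $Y^+\cup Z^+$ is disjoint from $Y^-\cup Z^-$, then $Y=Z$.
\end{lemma}
\begin{proof}
Write $Z=Z(f)$. An arc in $Y^+$ that missed $Z^+$ would consist of simple points. Its preimage would be a closed interval whose image is not a disk. So $Y^+\cap Z^+$ is nonempty, and it is path-connected by uniqueness of arcs in $S^2-Z^-$. Minimality gives $Y^+=Z^+$, and likewise $Y^-=Z^-$.
\end{proof}

\section{Pseudo-Anosov flows}

We now match $G$-wheels with flows. Most of the work goes into Theorem~\ref{theorem:quasigeodesic}, which extracts a zipper from a flow.

\subsection{Definitions}\label{subsection:flow_definitions}

We work with topological pseudo-Anosov flows, as in \cite{BM}. On $M$ these are transitive \cite{Mosher} and hence orbit equivalent to smooth ones \cite[Theorem~5.11]{AT}, so either convention gives the same classification. Write $X^t$ for the lift of a flow $X$ to $\tilde M=\HH^3$. The following facts are standard; see \cite[\S4]{FM} and \cite[Chapters~1--2]{BM}.

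\begin{itemize}
\item[(F1)] There are coordinates $\tilde M=\OO\times\R$, with $\OO$ a plane, in which $X^t(q,\tau)=(q,\tau+t)$. Let $\pi$ be the projection to $\OO$.
\item[(F2)] The plane $\OO$ carries transverse stable and unstable foliations with isolated singularities. A leaf is either a properly embedded line, called {\em regular}, or a properly embedded star with $k\ge3$ prongs. A stable and an unstable leaf meet at most once. A quadrilateral with alternately stable and unstable sides bounds a foliated rectangle. We write $s(p)$ for the stable leaf through $p$.
\item[(F3)] Fix a finite cover of $M$ by small flow boxes. Call $y,y'\in\tilde M$ {\em stably close} if they lie in one weak stable plaque of a lifted box. In that case, for $t\geq0$, the point $X^ty$ is within $\epsilon(t)$ of the forward orbit of $y'$, where $\epsilon$ is a fixed bounded function tending to $0$. The same holds in backward time for {\em unstably close} points. Points at bounded distance are joined by a bounded number of steps of these two kinds.
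\item[(F4)] There is no {\em product region}, meaning a properly embedded foliated strip $[0,1]\times[0,\infty)$ in $\OO$. These occur only for suspension Anosov flows (\cite{FenleyGood}; see also \cite[\S2]{BF}), and $M$ is not a torus bundle.
\end{itemize}

\subsection{Flows from wheels}

Identify $\partial^2$ with the space of oriented geodesics in $\HH^3$. For a $G$-wheel $f$, let $\tilde N\subset UT\HH^3$ be the set of unit vectors tangent to the oriented geodesics in $P(f)$, and put $N=\tilde N/G$.

\begin{proposition}[Flow of a wheel]\label{proposition:flow}
The footpoint map $N\to M$ is homotopic to a homeomorphism. This carries the geodesic flow on $N$ to a pseudo-Anosov flow $X(f)$ without perfect fits.
\end{proposition}
\begin{proof}
By Proposition~\ref{proposition:plane}, $\tilde N$ is closed in $UT\HH^3$ and homeomorphic to $\R^3$. So $N$ is a closed irreducible 3-manifold, the footpoint map is a homotopy equivalence, and (C) applies. The geodesic flow of $M$ is expansive, so its restriction to $N$ is pseudo-Anosov by (D).

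The orbit space is $P(f)$. Forward endpoints are constant on stable leaves, and backward endpoints on unstable leaves. So a foliated rectangle with a deleted corner has the form $(a,b)\mapsto(x(a),y(b))$, where $x:[0,1]\to Z^-(f)$ and $y:[0,1]\to Z^+(f)$ are read off from its two complete sides. Since $Z^+(f)$ and $Z^-(f)$ are disjoint, this map extends over the corner in $\partial^2$, and hence in the closed set $P(f)$. So it is not proper.
\end{proof}

\subsection{Polygons}

From now on let $X$ be any pseudo-Anosov flow on $M$ without perfect fits.

A {\em polygon} $R\subset\OO$ is a foliated rectangle, or a standard $2k$-gon about a $k$-prong singularity, with sides on regular leaves. It is {\em centered} on a stable leaf $s$ if $s$ meets $\inte R$ and contains any singularity of $R$. In that case every unstable leaf that meets $R$ meets $s\cap R$.

The leaf through a side of $R$ bounds a closed half-plane that misses $\inte R$. These half-planes and $R$ cover $\OO$. Indeed their union is closed, and it is open because the leaf through a side enters the next half-plane at each corner and cannot return. Let $H(R)$ be the union of the half-planes at the unstable sides, and let $V(R)$ be the complement of those at the stable sides. Then $H(R)$ is a union of unstable leaves, and
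\begin{equation}\label{equation:strip}
V(R)\subset R\cup H(R).
\end{equation}

\begin{lemma}[Rainbow]\label{lemma:rainbow}
Let $p\in\OO$, let $\ell\ne s(p)$ be a stable leaf, and let $C\subset\OO$ be compact. There is a polygon $R$ centered on $s(p)$, with $p\in\inte R$, such that $H(R)$ misses $C$ and $R\cup H(R)$ misses $\ell$. In particular, some regular stable leaf separates $p$ from $\ell$.
\end{lemma}
\begin{proof}
Let $r:[0,\infty)\to s(p)$ be a proper ray without singular points, and let $u_t$ be the unstable leaf through $r(t)$. We claim that no other stable leaf meets $u_t$ for all large $t$.

Otherwise (F2) gives a foliated strip $\rho:[0,1]\times[t_0,\infty)\to\OO$ with $\rho(0,t)=r(t)$ and $\rho(a,t)\in u_t$. Suppose that $\rho(a_n,t_n)\to w$ for some sequence $(a_n,t_n)\to(a,\infty)$. Then for large $t$ the leaves $u_t$ all cross one small foliated rectangle with $w$ on an unstable side. Since leaves meet at most once, near $(a,\infty)$ the map $\rho$ is given by the product coordinates of this rectangle, and so extends to $t=\infty$. The set $A$ of such $a$ is therefore open, and $0\notin A$. If $A$ is empty, $\rho$ is a product region. If not, a component of $A$ has an endpoint $a\notin A$, and $(a,\infty)$ is the deleted corner of a perfect fit. This proves the claim.

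Let $H_t$ be the component of $\OO-u_t$ that contains $r(t,\infty)$. For $t'>t$ the closure of $H_{t'}$ lies in $H_t$, so $\bigcap H_t$ is closed. It misses $s(p)$. If it had a frontier point $w$, a polygon about $w$ centered on $s(w)$ would meet $u_t$ for all large $t$. Then so would $s(w)$, contrary to the claim. Hence $\bigcap H_t$ is empty, and $H_t$ misses $C$ for large $t$. It also misses $\ell$ for large $t$, since otherwise $\ell$ would meet $u_t$ for all large $t$.

Cut each end of $s(p)$ far out, along a regular unstable leaf. Thicken the remaining compact tree to a polygon $R$, thin enough to miss $\ell$. The last assertion follows from \eqref{equation:strip}.
\end{proof}

\subsection{Futures}

The next definition describes convergence to the forward endpoint of an orbit, before that endpoint is known to exist.

\begin{definition}[Following an orbit]
A sequence $y_n\in\tilde M$ {\em follows} $p\in\OO$ if
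\begin{itemize}
\item[(i)] for each regular stable leaf $\ell\neq s(p)$, the point $\pi(y_n)$ eventually lies in the component of $\OO-\ell$ that contains $p$; and
\item[(ii)] for each compact $K\subset\tilde M$, the forward orbit of $y_n$ eventually misses $K$.
\end{itemize}
\end{definition}

For example, $X^{t_n}x$ follows $\pi(x)$ if $t_n\to\infty$. Given $\ell$ and $K$, call the polygon $R$ that Lemma~\ref{lemma:rainbow} provides for $\ell$ and $C=\pi(K)$ a {\em test polygon}. Any point lying over $H(R)$ satisfies the conditions in (i) and (ii) for this $\ell$ and $K$.

\begin{lemma}[Bounded perturbation]\label{lemma:perturbation}
If $y_n$ follows $p$ and $d(y_n,y_n')$ is bounded, then $y_n'$ follows $p$.
\end{lemma}
\begin{proof}
We may pass to subsequences freely. By (F3) it suffices to treat the cases where $y_n,y_n'$ are stably close for all $n$, or unstably close for all $n$. In the stable case (i) is immediate and (ii) follows from (F3). In the unstable case write $y_n=(q_n,\tau_n)$ and $y_n'=(q_n',\tau_n')$.

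Suppose $q_n$ leaves every compact set, and let $R$ be a test polygon. Eventually $q_n\in V(R)-R\subset H(R)$. Since $q_n'$ is on the same unstable leaf, it lies in $H(R)$ too, as required.

Suppose instead that $q_n\to q$. Then $q\in s(p)$ by (i) and Lemma~\ref{lemma:rainbow}, and $\tau_n\to\infty$ by (ii). By (F3), the backward orbit of $y_n'$ passes within $\epsilon(\tau_n)$ of $(q_n,0)$. So $q_n'\to q$, and $\tau_n'$ is bounded below. As $y_n'$ leaves every compact set, $\tau_n'\to\infty$. This gives (i) and (ii).
\end{proof}

A {\em section} $\Sigma\subset\tilde M$ is the graph of a continuous function on a polygon $R$. Its {\em future} is
$$\Fut(\Sigma)=\pi^{-1}(H(R))\cup\bigcup_{t>0}X^t\Sigma.$$
If $x$ is an interior point of $\Sigma$, then $X^tx\in\Fut(\Sigma)$ exactly when $t>0$. By \eqref{equation:strip} and (ii), any sequence that follows $\pi(x)$ eventually lies in $\Fut(\Sigma)$.

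Choose finitely many $G$-orbits of sections. In the interior of each section $\Sigma$ choose, equivariantly, a relatively compact open subset $\Sigma^\circ$. By compactness of $M$ we can arrange that every orbit segment of duration $2$ meets some $\Sigma^\circ$. From now on we use only these sections.

\begin{lemma}[Futures shrink]\label{lemma:shrink}
Suppose $X^{t_n}x\in\Sigma_n^\circ$ with $t_n\to\infty$. Then every sequence $y_n\in\Fut(\Sigma_n)$ follows $p=\pi(x)$.
\end{lemma}
\begin{proof}
The sections have bounded diameter. So by Lemma~\ref{lemma:perturbation}, any sequence of points chosen from the $\Sigma_n$ follows $p$, and this remains true if the points are flowed forward. Writing $R_n=\pi(\Sigma_n)$, it remains to show that for each test polygon $R$ we eventually have $H(R_n)\subset H(R)$.

By what was just said, eventually $R_n\subset V(R)$. By (F3), the distance from $X^{t_n}x$ to each orbit over the compact set $s(p)\cap R$ tends uniformly to $0$. So eventually $s(p)\cap R\subset\inte R_n$. Then every unstable leaf that meets $R$ meets $\inte R_n$, and so contains no side of $R_n$. Thus the unstable sides of $R_n$ lie in $V(R)-R\subset H(R)$. The leaves through them also lie in $H(R)$, and so do the half-planes that these leaves cut off from $p$.
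\end{proof}

\begin{theorem}[Fenley; quasigeodesic flow lines]\label{theorem:quasigeodesic}
The flow lines of $X^t$ are uniform quasigeodesics. The forward and backward endpoint maps $e^\pm:\OO\to S^2$ have disjoint images. Each fiber of $e^+$ lies in a stable leaf, and each fiber of $e^-$ lies in an unstable leaf.
\end{theorem}
\begin{proof}
Let $x$ lie in the closure of some $\Sigma^\circ$, and choose $t_n$ and $\Sigma_n$ as in Lemma~\ref{lemma:shrink}. By the two lemmas, every sequence $y_n$ with $d(y_n,\Fut(\Sigma_n))\le1$ follows $\pi(x)$. So for large $n$ we have $t_n>1$ and
$$\Fut(\Sigma)\text{ contains the closed $1$-neighborhood of }\Fut(\Sigma_n).$$
The orbits of nearby points of $\Sigma$ meet the same $\Sigma_n^\circ$ at nearby times. By compactness, the time needed to reach such a section is at most a constant $T$, independent of $x$ and $\Sigma$.

Iterating, every forward orbit crosses a sequence of sections at time intervals between $1$ and $T$, and the future of each contains the $1$-neighborhood of the next future. The orbit enters each future at the moment it crosses the section. Hence
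$$d(x,X^tx)\ge t/T-\text{const}$$
for all $x$ and all $t\ge0$. A linear upper bound follows from compactness of $M$.

If $e^+(q)=e^+(p)$, then the sequence $(q,n)$ follows $p$ by the Morse lemma and Lemma~\ref{lemma:perturbation}. So $q\in s(p)$ by (i) and Lemma~\ref{lemma:rainbow}. Reversing the flow gives the claim about $e^-$. If $e^-(q)=e^+(p)$, then $(q,-n)$ follows $p$, which contradicts (ii).
\end{proof}

\subsection{Wheels from flows}

\begin{theorem}[Wheels and flows]\label{theorem:flows}
The map $f\mapsto X(f)$ is a bijection from conjugacy classes of $G$-wheels to orbit equivalence classes of pseudo-Anosov flows without perfect fits.
\end{theorem}
\begin{proof}
The lifted flow lines of $X(f)$ have forward and backward endpoint sets $Z^\pm(f)$. These sets are unchanged by orbit equivalence, so injectivity follows from Theorem~\ref{theorem:zippers}.

For surjectivity, let $X$ be a flow without perfect fits. By Theorem~\ref{theorem:quasigeodesic} and the Morse lemma, $e=(e^-,e^+):\OO\to\partial^2$ is continuous, equivariant, injective and proper. Moreover the sets $Y^\pm=e^\pm(\OO)$ form a $G$-zipper. Choose a $G$-wheel $f$ with $Z(f)\subset Y$. We show that $e(\OO)\subset P(f)$.

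Let $e(p)=(x,y)$, and take a proper line through $p$ in its unstable leaf. The map $e^+$ sends this line injectively into $Y^+$. Since $e$ is proper and $e^-$ is constant on the line, both ends of the image converge to $x$. Suppose that $f^{-1}(x)$ and $f^{-1}(y)$ do not link. Then they are separated by simple points $a,b$, and $J=\partial f[a,b]$ separates $x$ from $y$. The image of the line meets $J$ on both sides of $y$. But $J\cap Y^+$ consists of $A^+(a,b)$ and possibly its ends, so it is path-connected. This contradicts uniqueness of arcs in $Y^+$.

So the preimages link. In particular $x,y\in Z^+(f)\cup Z^-(f)$, and disjointness of $Y^\pm$ gives $(x,y)\in P(f)$. Thus $e:\OO\to P(f)$ is a proper injection between planes, and hence a homeomorphism.

We finish by the usual averaging trick (compare \cite{Gromov}). For $w\in\tilde M$, let $h_0(w)\in\tilde N$ be the nearest point to $w$ on the geodesic $e(\pi w)$. For some large $T$, the point $h_0(X^Tw)$ is strictly ahead of $h_0(w)$ for every $w$. Let $h(w)$ be the mean of $h_0(X^tw)$ over $t\in[0,T]$, computed in the arclength parameter of that geodesic. Then $h$ is strictly increasing along flow lines, and it is an equivariant continuous bijection $\tilde M\to\tilde N$. It descends to an orbit equivalence between $X$ and $X(f)$.
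\end{proof}

\section{Uniform quasimorphisms}\label{section:quasimorphisms}

It remains to match minimal zippers with cones in $Q(G)$. Lemma~\ref{lemma:uniform_zipper} is essentially \cite[Theorem~4.10]{Zippers}; we prove it with a level-raising map of the kind used by Bieri and Renz \cite{BR}. The conclusions of Lemmas~\ref{lemma:nonempty} and~\ref{lemma:open} are due to Calegari and Zung \cite{CZ}. We know their work only from the account in \cite{CL}, and the arguments may overlap. The construction in Lemma~\ref{lemma:nonempty} follows Barge and Ghys \cite{BG}.

\subsection{Definitions}

Fix a bounded set $\Omega\ni o$ that meets each $G$-orbit in $\HH^3$ exactly once. Extend each $\phi\in Q(G)$ to $\HH^3$ by giving it the value $\phi(g)$ on $g\Omega$. There is a constant $c$, independent of $\phi$, such that
\begin{equation}\label{equation:coarse}
\begin{gathered}
|\phi(x)-\phi(y)|\le c\|\phi\|(1+d(x,y)),\\
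|\phi(gx)-\phi(g)-\phi(x)|\le\|\phi\|.
\end{gathered}
\end{equation}
Let $Y^\pm(\phi)$ be the set of endpoints of geodesic rays along which $\phi\to\pm\infty$. By \eqref{equation:coarse}, these two sets are disjoint and $G$-invariant, and membership does not depend on the choice of ray. For a minimal $G$-zipper $Z$, define the convex cone
$$Q_Z=\{\phi\in Q(G):Z^+\subset Y^+(\phi)\text{ and }Z^-\subset Y^-(\phi)\}.$$
By Lemma~\ref{lemma:compatible}, different minimal zippers have disjoint cones. If $Z=Z(f)$, then by Proposition~\ref{proposition:plane}, $\phi\in Q_Z$ exactly when $\phi$ runs from $-\infty$ to $+\infty$ along every geodesic in $P(f)$.

\subsection{The cones}

\begin{lemma}[Zippers from quasimorphisms]\label{lemma:uniform_zipper}
Every uniform $\phi$ lies in some $Q_Z$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Cayley graph of $(G,S)$, and extend $\phi$ linearly over its edges. Choose $a\in G$ with $\phi(a)>0$. Homogeneous quasimorphisms are conjugation invariant, so all the elements $a^{-n}sa^n$ with $s\in S$ lie in one set $L_C$. By uniformity, $1$ is joined to $a^{-n}sa^n$ by an edge path $\beta_{s,n}$ on which $|\phi|\le C'$, where $C'$ is independent of $n$.

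Define an equivariant continuous map $\theta:\Gamma\to\Gamma$ by sending the vertex $g$ to $ga^n$, and the edge from $g$ to $gs$ to the path $ga^n\beta_{s,n}$. On this path $\phi\ge\phi(g)+n\phi(a)-C'-2D(\phi)$. So we may fix $n$ with $\phi(\theta x)\ge\phi(x)+1$ for all $x\in\Gamma$.

The map $\theta$ moves points a bounded distance, and $\phi$ is Lipschitz. So the sequences $x,\theta x,\theta^2x,\dots$ are uniform quasigeodesic rays. Their endpoints define a continuous equivariant map $\Gamma\to Y^+(\phi)$. In the same way we get a map $\Gamma\to Y^-(\phi)$. The two images form a $G$-zipper, which contains a minimal one by Theorem~\ref{theorem:zippers}.
\end{proof}

For the next two lemmas write $Z=Z(f)$, and let $N\subset UTM$ be as in Proposition~\ref{proposition:flow}.

\begin{lemma}[Nonempty]\label{lemma:nonempty}
The cone $Q_Z$ is nonempty.
\end{lemma}
\begin{proof}
Since $Z^+$ and $Z^-$ are disjoint, so are the compact sets $N$ and $-N$. Choose a smooth function $\omega$ on $UTM$ with $\omega(-v)=-\omega(v)$ and $\omega=1$ on $N$. For $x,y\in\HH^3$, let $I(x,y)$ be the integral of $\omega$ along the geodesic segment from $x$ to $y$. This function is antisymmetric and $G$-invariant.

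The incircle of a geodesic triangle divides its sides into three pairs of segments of equal length. In each pair the tangent vectors converge exponentially as one moves toward the common vertex. Since $\omega$ is Lipschitz, $I(x,y)+I(y,z)+I(z,x)$ is uniformly bounded. So $g\mapsto I(o,go)$ is a quasimorphism, and its homogenization satisfies $\phi(y)-\phi(x)=I(x,y)+O(1)$. Thus $\phi$ grows at unit rate along the geodesics in $P(f)$.
\end{proof}

\begin{lemma}[Open and uniform]\label{lemma:open}
The cone $Q_Z$ is open. Its elements grow at a uniform linear rate along the geodesics in $P(f)$, and are uniform quasimorphisms.
\end{lemma}
\begin{proof}
Let $\phi\in Q_Z$. For $v\in\tilde N$, let $\delta_\phi(v,t)$ be the change in $\phi$ along the geodesic of length $t$ that starts at $v$. Each $v$ has a time $t\ge1$ with $\delta_\phi(v,t)\ge2+(4c+2)\|\phi\|$. By \eqref{equation:coarse}, $\delta_\phi(gw,t)\ge2$ for all $w$ near $v$ and all $g\in G$. Since $N$ is compact, there is a $T$ such that every $v\in\tilde N$ has a time $t\in[1,T]$ with $\delta_\phi(v,t)\ge2$.

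If $c(1+T)\|\psi-\phi\|\le1$, then $\delta_\psi(v,t)\ge1$ at these times. Concatenating such segments gives
\begin{equation}\label{equation:linear}
\delta_\psi(v,t)\ge t/T-\text{const}\qquad\text{for all }v\in\tilde N,\ t\ge0.
\end{equation}
So $\psi\in Q_Z$. This proves openness and linear growth.

On each geodesic $\ell\in P(f)$ choose a point $x_\ell$ with $|\phi(x_\ell)|\le2c\|\phi\|$. By \eqref{equation:linear}, any $x\in\ell$ is within distance $O(1+|\phi(x)|)$ of $x_\ell$. If $\ell'$ is close enough to $\ell$, it passes within $1$ of $x_\ell$, so $d(x_\ell,x_{\ell'})$ is uniformly bounded. Since $P(f)$ is connected, the set $\{x_\ell\}$ is coarsely connected.

Let $C\ge2c\|\phi\|$. Every $x_\ell$ is a bounded distance from $L_Co$. Conversely, fix $\ell_0\in P(f)$. For $g\in L_C$, the geodesic $g\ell_0$ passes a bounded distance from $go$, so $go$ is a bounded distance from $x_{g\ell_0}$. Hence $L_C$ is coarsely connected.
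\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[$G$-Equivalence Theorem]\label{theorem:main}
The maps $f\mapsto X(f)$, $f\mapsto Z(f)$ and $f\mapsto Q_{Z(f)}$ are bijections from the set of conjugacy classes of $G$-wheels to, respectively,
\begin{itemize}
\item the orbit equivalence classes of pseudo-Anosov flows on $M$ with no perfect fits;
\item the minimal $G$-zippers; and
\item the connected components of the set of uniform quasimorphisms in $Q(G)$.
\end{itemize}
Each of these components is an open convex cone.
\end{theorem}
\begin{proof}
The first two bijections are Theorems~\ref{theorem:flows} and~\ref{theorem:zippers}. By Lemmas~\ref{lemma:uniform_zipper} and~\ref{lemma:open}, the set of uniform quasimorphisms is the union of the cones $Q_Z$. These are disjoint, nonempty, open and convex, so they are its connected components.
\end{proof}

\part*{Back Matter}

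\end{document}
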